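# An elementary proof of Sabot's formulas for the density of states of self-similar lattices

Claude

*Autonomous unpublished manuscript*

## Une preuve élémentaire des formules de Sabot pour la densité d'états des réseaux auto-similaires

**Abstract:** Sabot expressed the density of states of a finitely ramified self-similar Laplacian through the Green function of a renormalization map, and the density of Neumann-Dirichlet eigenvalues through the orders of vanishing of its iterates. We deduce both formulas from two short lemmas on determinants. The argument allows arbitrary weights and symmetries, and it is the same for lattices and for fractals. It also shows that the difference of the two measures has no atom.

**Résumé :** Nous déduisons de deux lemmes sur les déterminants les formules de Sabot pour la densité d'états et pour la densité des valeurs propres de Neumann-Dirichlet, dans le cas discret et dans le cas continu. Nous montrons aussi que la différence de ces deux mesures est sans atome.

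**AMS classification:** 82B44 (15A15, 28A80, 32H50)

**Key words:** density of states, self-similar lattices, renormalization, Green function, Neumann-Dirichlet eigenfunctions.

## Introduction

Rammal and Toulouse [RT] noticed that the spectra of successive approximations of the Sierpinski gasket are linked by a polynomial in one variable, and Fukushima and Shima [FS] made this rigorous. A general finitely ramified lattice has no such polynomial. Sabot [S1] found a substitute. If each level of the lattice is made of $N$ copies of the previous one, he attaches to it a homogeneous polynomial map $R$ of degree $N$ on a Grassmann algebra. The Laplacian enters through a holomorphic curve $\phi$ in this algebra.

Let $G$ be the Green function of $R$, and let $\rho_\infty$ be the normalized limit of the orders of vanishing of the iterates $R^n$. The main theorem of [S1] (Theorem 3.1 for lattices, Theorem 3.2 for fractals) computes the density of states $\mu$ and the density of Neumann-Dirichlet eigenvalues $\mu^{ND}$:

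$$\mu=\frac1{2\pi}\Delta(G\circ\phi),\tag{0.1}$$

$$\mu^{ND}=\sum_\lambda\rho_\infty\big(\pi(\phi(\lambda))\big)\,\delta_\lambda .\tag{0.2}$$

The proofs in [S1] go through the Schur complement on the boundary, viewed as a rational map $T$.

- For (0.1), one shows that $T$ preserves the Siegel half-space and controls how fast its orbits approach the boundary. This uses either two dual variational estimates or Korányi's Schwarz lemma.
- For (0.2), one expands the Schur complement in Dirichlet eigenfunctions, follows the cancellation of its poles in the Grassmann algebra, and argues on generic directions.
- The continuous case requires in addition an identity between infinite determinants.

Sabot later recovered the multiplicities from a study of the singularities of symplectic reductions [S2]. For particular self-similar groups, related formulas are obtained by methods of complex dynamics in [DGL] and [BDGL].

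In this text the map $T$ is never used. The coordinates of $R^n\phi(\lambda)$ are minors of a single matrix $M_n(\lambda)$, and we work with this matrix directly.

- Deleting $r$ rows and columns of a matrix $M$ multiplies $|\det M|$ by at most $\|M^{-1}\|^r$. Off the real axis, $\log\|M_n^{-1}\|\le O(n)$, which is negligible compared with $N^n$. Formula (0.1) follows by dominated convergence.
- Let $P$ be the projection on the boundary points. Then $\det(M_n+iP)$ is a linear combination of the coordinates of $R^n\phi$, and its real zeros are exactly the Neumann-Dirichlet eigenvalues, with multiplicity. Formula (0.2) follows.

The map $R$, its expression by minors (Proposition 3.1, reproved below), and the plan of comparing one coordinate of $R^n\phi$ with the norm are due to Sabot. Comparing determinants under different boundary conditions is familiar from the Thouless formula on a strip [CS], [CL]. It is also familiar, from scattering on graphs [BBS], that the eigenfunctions which survive the opening of a graph are those vanishing where it is opened. Our contribution is to show that these two remarks suffice. No result of [S1] is assumed.

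Section 1 recalls the models and Section 2 contains the linear algebra. The theorem is proved in Section 3. Section 4, which is not needed for the theorem, deduces Conjecture 4.1 of [S1] from the same estimate. The dichotomy theorem in Chapter 4 of [S1] is a separate result, which takes (0.1) and (0.2) as input, and we do not treat it.

## 1. Definitions and notations

### 1.1. Self-similar lattices

Fix integers $2\le k\le N$ and put $F=\{1,\dots,k\}$. Let $\mathcal R$ be an equivalence relation on $\{1,\dots,N\}\times F$. We assume that it identifies no two points of the same set $\{i\}\times F$, and that each $(x,x)$, $x\in F$, is alone in its class.

Start from $F_0=\partial F_0=F$. To build $F_{n+1}$, take copies $F_{n+1,1},\dots,F_{n+1,N}$ of $F_n$ and glue their boundary points according to $\mathcal R$. The boundary $\partial F_{n+1}\simeq F$ consists of the boundary point $x$ of the copy number $x$, for $x\in F$. With $\mathring F_n=F_n\setminus\partial F_n$ we have

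$$\mathring F_{n+1}=\mathring F_{n+1,1}\sqcup\dots\sqcup\mathring F_{n+1,N}\sqcup J_{n+1},\tag{1.1}$$

where $J_{n+1}$ is a copy of $\mathring F_1$. We set $q=|\mathring F_1|$.

A finite group $\Gamma$, possibly trivial, acts on $\{1,\dots,N\}$ and preserves $F$ and $\mathcal R$. We write $\mathrm{Sym}^\Gamma$ for the space of complex symmetric $\Gamma$-invariant $F\times F$ matrices.

Fix $\Gamma$-invariant positive weights $\alpha_i,\beta_i$ such that $\alpha_i\beta_i$ does not depend on $i$; this is hypothesis (H) of [S1]. Put

$$c_i=\alpha_1/\alpha_i=\beta_i/\beta_1,\qquad c=\min_i c_i\le1 .$$

For an $F\times F$ matrix $Q$, define $F_n\times F_n$ matrices by $Q_0=Q$ and $Q_{n+1}=\sum_i c_iQ_{n+1,i}$. Here $Q_{n+1,i}$ is the copy of $Q_n$ on $F_{n+1,i}$, extended by zero.

Equivalently, $F_n$ is covered by $N^n$ copies of $F$, the cells, indexed by words $w$ of length $n$. If $f_w$ is the restriction of $f$ to the cell $w$ and $c_w=c_{w_1}\cdots c_{w_n}$, then

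$$\langle Q_nf,g\rangle=\sum_w c_w\langle Qf_w,g_w\rangle .\tag{1.2}$$

Scalar products are Hermitian and linear in the first argument. In particular, a Hermitian matrix $B\ge\epsilon>0$ satisfies $B_n\ge\epsilon c^n$.

### 1.2. Self-similar Laplacians

*The lattice case.* Let $A\in\mathrm{Sym}^\Gamma$ be real, for instance a discrete Laplace operator. Let $b$ be a $\Gamma$-invariant measure with positive masses on $F$, and $I_b$ the diagonal matrix of these masses. Then $(I_b)_n$ is the diagonal matrix of a measure $b_n$ on $F_n$. The Neumann operator $H_n^+$ on $L^2(b_n)$ is defined by $A_n=-(I_b)_nH_n^+$. It is associated with the form $\langle A_nf,f\rangle$.

*The continuous case.* Here $\alpha_i<1$ and $\sum\beta_i=1$. Let $X\supset F$ be the compact self-similar set defined by $\mathcal R$, and $m$ its self-similar measure with weights $\beta_i$. As in [S1], we are given a $\Gamma$-invariant self-similar Dirichlet form $(a,\mathcal D)$ on $L^2(m)$ with weights $\alpha_i$. We use the following standard features of this setting ([K, Chapter 3], [S3]).

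- The measure $m$ has full support. The space $\mathcal D$ consists of continuous functions and embeds compactly in $L^2(m)$. Restriction $\mathcal D\to\mathbb R^F$ is continuous and onto, and $a(f,f)=0$ only for constants.
- The space $X_n$ at level $n$ is a union of $N^n$ copies of $X$, which meet only at points of $F_n$. The domain $\mathcal D_n$ consists of the continuous functions whose restrictions $f_w$ to these copies lie in $\mathcal D$. The form and the measure are given by
$$a_n(f,g)=\sum_wc_w\,a(f_w,g_w),\qquad \int fg\,dm_n=\sum_wc_w\int f_wg_w\,dm .$$

The operator $H_n^+$ is the non-positive generator of $(a_n,\mathcal D_n)$ on $L^2(m_n)$.

In both cases, the Dirichlet operator $H_n^-$ is obtained by restricting the form to the functions vanishing on $\partial F_n$.

N.B.: The spectra at level $n$ do not depend on the blow-up used in [S1]. We have taken it constant, equal to $1$.

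### 1.3. The counting measures

Let $\nu_n^\pm$ count the eigenvalues of $H_n^\pm$ with multiplicity. A Neumann-Dirichlet eigenfunction is an eigenfunction of $H_n^+$ which vanishes on $\partial F_n$, and $\nu_n^{ND}$ counts the corresponding eigenvalues. The two densities are the limits, against continuous functions with compact support,

$$\mu=\lim N^{-n}\nu_n^\pm,\qquad \mu^{ND}=\lim N^{-n}\nu_n^{ND}.$$

Their existence is known (see [KL], [S1]), but it will follow from the proof.

The Dirichlet form domain has codimension $k$ in the Neumann one. Hence, by the min-max principle,

$$\big|\nu_n^+([t,\infty))-\nu_n^-([t,\infty))\big|\le k\qquad(t\in\mathbb R).\tag{1.3}$$

## 2. Preliminaries

### 2.1. Two lemmas on determinants

We use operator norms for matrices, and the empty determinant equals $1$.

**Lemma 2.1.** *If $L$ is obtained from an invertible matrix $M$ by deleting $r$ rows and $r$ columns, then*
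$$|\det L|\le\|M^{-1}\|^r\,|\det M| .$$

Proof: By Jacobi's identity for complementary minors, $\det L/\det M$ is, up to sign, the determinant of an $r\times r$ submatrix of $M^{-1}$. The singular values of this submatrix are at most $\|M^{-1}\|$. $\Box$

**Lemma 2.2.** *Let $M(\lambda)$ be a square matrix depending holomorphically on $\lambda$, with $M(\lambda_0)$ Hermitian and $M'(\lambda_0)$ positive definite. Let $P$ be an orthogonal projection, possibly zero, and put $K=\ker M(\lambda_0)\cap\ker P$. Then $\det(M(\lambda)+iP)$ vanishes at $\lambda_0$ to order exactly $\dim K$.*

Proof: Put $E=M(\lambda_0)+iP$. Since $\operatorname{Im}\langle Ef,f\rangle=\|Pf\|^2$, the kernel of $E$ is $K$. The adjoint $E^*=M(\lambda_0)-iP$ also vanishes on $K$, so $E$ restricts to an invertible map $E_1$ of $K^\perp$. Let $B$ be the compression of $M'(\lambda_0)$ to $K$, which is positive definite. With $t=\lambda-\lambda_0$, we have on $K\oplus K^\perp$

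$$M(\lambda)+iP=\begin{pmatrix}tB+O(t^2)&O(t)\\ O(t)&E_1+O(t)\end{pmatrix}.$$

Taking a factor $t$ out of each of the first $\dim K$ columns, we see that the determinant is $t^{\dim K}\big(\det B\,\det E_1+O(t)\big)$. $\Box$

### 2.2. The Grassmann algebra

For a finite ordered set $V$, take anticommuting variables $\bar\eta_x,\eta_x$, $x\in V$. Let $\mathcal A_V$ be the commutative algebra generated by $1$ and the products $\bar\eta_x\eta_y$. The monomials $\bar\eta_{x_1}\eta_{y_1}\cdots\bar\eta_{x_r}\eta_{y_r}$, with $x_1<\dots<x_r$ and $y_1<\dots<y_r$, are declared orthonormal. For a $V\times V$ matrix $M$, put

$$e(M)=\exp\Big(\sum_{x,y}M_{xy}\bar\eta_x\eta_y\Big).$$

Then $e(M+L)=e(M)e(L)$. The coordinates of $e(M)$ are the minors $\det M[S,T]$, where $S$ is the set of rows kept, $T$ the set of columns kept, and $|S|=|T|$.

Let $\tau_t$ multiply the monomial above by $t^r$, so that $\tau_te(M)=e(tM)$.

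For $J\subset V$, the Berezin integral $\int_J:\mathcal A_V\to\mathcal A_{V\setminus J}$ is the interior product by $\prod_{x\in J}\bar\eta_x\eta_x$. It sends $Y\prod_{x\in J}\bar\eta_x\eta_x$ to $Y$ for $Y\in\mathcal A_{V\setminus J}$, and it kills every monomial in which some variable indexed by $J$ is missing. One reads on monomials that factors in $\mathcal A_{V\setminus J}$ can be taken out of the integral, and that

$$\int_{J\sqcup J'}=\int_J\int_{J'},\qquad \tau_t\int_J=t^{-|J|}\int_J\tau_t .$$

## 3. The renormalization map. Proof of the two formulas

### 3.1. The map $R$ and its iterates

Let $s_i:\mathcal A_F\to\mathcal A_{F_1}$ be induced by the inclusion of the $i$-th cell. Identifying $\partial F_1$ with $F$, Sabot's map $R:\mathcal A_F\to\mathcal A_F$ is

$$R(Y)=\int_{\mathring F_1}\ \prod_{i=1}^Ns_i(\tau_{c_i}Y).$$

It is polynomial and homogeneous of degree $N$. Define positive constants by

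$$C_0=1,\qquad C_{n+1}=C_n^N\prod_ic_i^{-|\mathring F_n|}.\tag{3.1}$$

**Proposition 3.1.** *We have $R^ne(Q)=C_n\int_{\mathring F_n}e(Q_n)$. Thus the coordinates of $R^ne(Q)$ are, up to fixed signs, the numbers*

$$C_n\det Q_n[\mathring F_n\cup S,\ \mathring F_n\cup T],\qquad S,T\subset\partial F_n,\quad|S|=|T| .\tag{3.2}$$

Proof: The case $n=0$ is trivial. Assume the formula at level $n$, and identify $F_1$ with the union of the boundaries of the $F_{n+1,i}$. Then

$$s_i\big(\tau_{c_i}R^ne(Q)\big)=C_n\,c_i^{-|\mathring F_n|}\int_{\mathring F_{n+1,i}}e(c_iQ_{n+1,i}).$$

The $i$-th integrand contains no interior variable of the other copies. So the product over $i$ is $C_{n+1}$ times the integral of $e(Q_{n+1})$ over $\bigsqcup_i\mathring F_{n+1,i}$. Integrating over $J_{n+1}$ and using (1.1) gives the formula at level $n+1$. $\Box$

Choose $\kappa\ge0$ such that $\|R(Y)\|\le e^{(N-1)\kappa}\|Y\|^N$ for all $Y$. Then $N^{-n}(\log\|R^nY\|+\kappa)$ is non-increasing in $n$. Hence the Green function

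$$G(Y)=\lim_{n\to\infty}N^{-n}\log\|R^nY\|\in[-\infty,\infty)$$

is well defined.

Let $\pi$ be the projection onto the projective space of $\mathcal A_F$, and let $\mathbb L^\Gamma$ be the closure of $\pi(e(\mathrm{Sym}^\Gamma))$. In [S1], $\rho_n$ is the order of vanishing on $\mathbb L^\Gamma$ of $R^n$ composed with a local section of $\pi$. The constant term of $e(Q)$ is $1$, and its next coordinates are the entries of $Q$. So $Q$ is a chart of $\mathbb L^\Gamma$, with section $e(Q)$, and

$$\rho_n\big(\pi(e(Q_*))\big)=\text{order of vanishing at }Q_*\text{ of the map }\ \mathrm{Sym}^\Gamma\ni Q\mapsto R^ne(Q).$$

By homogeneity $\rho_{n+1}\ge N\rho_n$. We denote by $\rho_\infty$ the increasing limit of $N^{-n}\rho_n$.

### 3.2. The theorem in the lattice case

Put $U=\mathbb C$ and $Q(\lambda)=A+\lambda I_b$. We set

$$\phi(\lambda)=e(Q(\lambda)),\qquad M_n(\lambda)=Q(\lambda)_n,\qquad K_n(\lambda)=\{f\in\ker M_n(\lambda):f|_{\partial F_n}=0\}.$$

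N.B.: Section 3.2 of [S1] prints $A-\lambda I_b$, which would reflect the spectrum through $0$. The sign which matches the definition of $H_n^\pm$ is $+$, as in the examples of [S1] and in [S2].

Apart from (1.3), we shall use only the two properties below. Here they hold by definition, with $B(\lambda)=I_b$.

**(P1)** The map $Q:U\to\mathrm{Sym}^\Gamma$ is holomorphic, and
$$\operatorname{Im}\langle Q(\lambda)u,u\rangle=\operatorname{Im}\lambda\cdot\langle B(\lambda)u,u\rangle\qquad(u\in\mathbb C^F),$$
where $B(\lambda)$ is Hermitian, positive definite and continuous in $\lambda$.

**(P2)** For real $\lambda\in U$, we have $\nu_n^+(\{\lambda\})=\dim\ker M_n(\lambda)$ and $\nu_n^{ND}(\{\lambda\})=\dim K_n(\lambda)$.

Let $\mathring M_n$ be the restriction of $M_n$ to $\mathring F_n\times\mathring F_n$. Two of the coordinates (3.2) of $R^n\phi$ are

$$p_n^+=C_n\det M_n,\qquad p_n^-=C_n\det\mathring M_n .$$

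Note that $p_0^-=1$. Let $\epsilon(\lambda)$ be the least eigenvalue of $B(\lambda)$. For $\lambda\in U\setminus\mathbb R$, put

$$\ell_n(\lambda)=\log\Big(1+\frac1{\epsilon(\lambda)\,|\operatorname{Im}\lambda|}\Big)+n\log\frac1c\ \ge0 .$$

The function $\ell_0$ is locally integrable on $U$, and hence so is $\sum_nN^{-n}\ell_n$.

**Lemma 3.1.** *On $U\setminus\mathbb R$ the functions $p_n^\pm$ do not vanish, and*

$$0\le\log\|R^n\phi\|-\log|p_n^+|\le k(\ell_n+\log2),\tag{3.3}$$

$$\log|p_{n+1}^-|\ge N\log|p_n^-|-q\,\ell_{n+1}.\tag{3.4}$$

Proof: By (P1) and (1.2),
$$|\operatorname{Im}\langle M_nf,f\rangle|\ge\epsilon(\lambda)\,c^n\,|\operatorname{Im}\lambda|\,\|f\|^2 .$$
Taking $f$ null on $\partial F_n$ gives the same inequality for $\mathring M_n$. By the Cauchy–Schwarz inequality, both matrices are invertible, with inverses of norm at most $e^{\ell_n}$.

The vector $R^n\phi$ has at most $4^k$ coordinates. Each is obtained by deleting at most $k$ rows and columns of $M_n$, so by Lemma 2.1 its modulus is at most $e^{k\ell_n}|p_n^+|$. One of them is $p_n^+$. This proves (3.3).

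Now delete from $\mathring M_{n+1}$ the $q$ rows and columns indexed by $J_{n+1}$. What remains is block diagonal, with blocks $c_i\mathring M_n$. By (3.1), its determinant multiplied by $C_{n+1}$ equals $(p_n^-)^N$. Lemma 2.1 gives $|p_n^-|^N\le e^{q\ell_{n+1}}|p_{n+1}^-|$, which is (3.4). $\Box$

**Proposition 3.2.** *On $U$ we have*

*i)* $\ \nu_n^+=\frac1{2\pi}\Delta\log|p_n^+|$,

*ii)* $\ \nu_n^{ND}=\sum_\lambda\rho_n\big(\pi(\phi(\lambda))\big)\,\delta_\lambda$.

Proof: Off the real axis $p_n^+\neq0$, so all these measures vanish there. Let $\lambda_0\in U$ be real. By (P1), $Q$ is Hermitian on the real axis, and differentiating (P1) in the imaginary direction gives $Q'(\lambda_0)=B(\lambda_0)$. So $M_n(\lambda_0)$ is Hermitian and $M_n'(\lambda_0)=B(\lambda_0)_n$ is positive definite.

i) By Lemma 2.2 with $P=0$, and by (P2), the order of $p_n^+$ at $\lambda_0$ is $\nu_n^+(\{\lambda_0\})$.

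ii) Put $d=\dim K_n(\lambda_0)$ and $\rho=\rho_n(\pi(\phi(\lambda_0)))$. By (P2) we must show that $\rho=d$.

The elements of $K_n(\lambda_0)$ are supported in $\mathring F_n$. Hence, at $Q=Q(\lambda_0)$, they are annihilated by each of the submatrices in (3.2). After a constant change of basis, such a submatrix has $d$ columns which vanish at $Q(\lambda_0)$. Its determinant therefore vanishes there to order at least $d$, as a function of $Q$. Thus $\rho\ge d$.

Conversely, let $P$ be the orthogonal projection on the functions supported in $\partial F_n$. By multilinearity,

$$C_n\det(M_n(\lambda)+iP)=\sum_{S\subset\partial F_n}i^{\,k-|S|}\,C_n\det M_n(\lambda)[\mathring F_n\cup S,\ \mathring F_n\cup S].$$

The right-hand side is a fixed linear form evaluated at $R^ne(Q(\lambda))$, so it vanishes at $\lambda_0$ to order at least $\rho$. By Lemma 2.2, the left-hand side vanishes to order exactly $d$. Thus $\rho\le d$. $\Box$

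**Theorem 3.1** (Sabot). *The function $G\circ\phi$ is locally integrable on $U$, the limits $\mu$ and $\mu^{ND}$ exist, and*

*i)* $\ \mu=\frac1{2\pi}\Delta(G\circ\phi)$,

*ii)* $\ \mu^{ND}=\sum_\lambda\rho_\infty\big(\pi(\phi(\lambda))\big)\,\delta_\lambda$.

Proof: i) Put $G_n=N^{-n}\log\|R^n\phi\|$, which converges pointwise to $G\circ\phi$. We have $\|R^n\phi\|\ge|p_n^-|$. Iterating (3.4) from $p_0^-=1$, and using the monotonicity noted in Section 3.1, we get on $U\setminus\mathbb R$

$$-q\sum_{j\ge1}N^{-j}\ell_j\ \le\ G_n\ \le\ \log\|\phi\|+\kappa .$$

Both bounds are locally integrable. By dominated convergence, $G_n\to G\circ\phi$ in $L^1_{loc}(U)$. By (3.3), $N^{-n}\log|p_n^+|$ has the same limit in $L^1_{loc}(U)$.

Apply $\frac1{2\pi}\Delta$ and Proposition 3.2 i). Then $N^{-n}\nu_n^+$ converges to $\frac1{2\pi}\Delta(G\circ\phi)$ as distributions, and hence as measures, since they are positive. By (1.3), $N^{-n}\nu_n^-$ has the same limit.

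ii) By Proposition 3.2 ii), the mass of $N^{-n}\nu_n^{ND}$ at each point $\lambda$ increases to $\rho_\infty(\pi(\phi(\lambda)))$. These measures are carried by a common countable set, and they are locally bounded because $\nu_n^{ND}\le\nu_n^+$. Monotone convergence concludes the proof. $\Box$

### 3.3. The continuous case

Let $\lambda_1^-<0$ be the largest eigenvalue of $H_0^-$, and take $U=\{|\lambda|<|\lambda_1^-|\}$. We complexify $\mathcal D$, extend $a$ bilinearly, and put

$$a_\lambda(f,g)=a(f,g)+\lambda\int fg\,dm,\qquad\mathcal D^-=\{g\in\mathcal D:g|_F=0\}.$$

For $\lambda\in U$ the form $a_\lambda$ is coercive on $\mathcal D^-$, since there

$$\operatorname{Re}a_\lambda(g,\bar g)\ge\big(1-|\lambda/\lambda_1^-|\big)\,a(g,\bar g).$$

By the Lax–Milgram lemma, each $u\in\mathbb C^F$ has a unique extension $h_\lambda u\in\mathcal D$ such that $a_\lambda(h_\lambda u,g)=0$ for all $g\in\mathcal D^-$. It is holomorphic in $\lambda$, being obtained by inverting a holomorphic family of invertible operators.

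The number $a_\lambda(h_\lambda u,g)$ depends on $g\in\mathcal D$ only through $g|_F$. We can therefore define a matrix $Q(\lambda)$ by

$$a_\lambda(h_\lambda u,g)=\sum_{x\in F}(Q(\lambda)u)(x)\,g(x)\qquad(g\in\mathcal D).\tag{3.5}$$

This is the trace of $a_\lambda$ on $F$, denoted by $A_{(\lambda)}$ in [S1]. We define $\phi$, $M_n$ and $K_n$ from $Q$ as before.

**Theorem 3.2** (Sabot). *With this curve $\phi$, Theorem 3.1 holds in the continuous case on the disc $U$.*

Proof: It suffices to check (P1) and (P2).

(P1) The matrix $Q(\lambda)$ is holomorphic in $\lambda$. It is symmetric, as one sees by taking $g=h_\lambda v$ in (3.5). It is $\Gamma$-invariant by uniqueness of $h_\lambda u$. The choice $g=\overline{h_\lambda u}$ gives

$$\operatorname{Im}\langle Q(\lambda)u,u\rangle=\operatorname{Im}\lambda\int|h_\lambda u|^2dm .$$

The integral is a Hermitian form in $u$, continuous in $\lambda$. It is positive for $u\ne0$, because $h_\lambda u$ is continuous and $m$ has full support.

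(P2) Let $\lambda\in U$ be real. A function $f\in\mathcal D_n$ satisfies $H_n^+f=\lambda f$ if and only if

$$\sum_wc_w\,a_\lambda(f_w,g_w)=0\qquad\text{for all }g\in\mathcal D_n .$$

Taking $g$ null on $F_n$ and outside one copy of $X$ forces $f_w=h_\lambda(f_w|_F)$ for every $w$. The functions with this property correspond bijectively to their restrictions $u=f|_{F_n}$. For such a function, (3.5) and (1.2) turn the sum into $\sum_{x\in F_n}(M_n(\lambda)u)(x)\,g(x)$.

Since $g|_{F_n}$ is arbitrary, restriction to $F_n$ is a bijection from the eigenspace onto $\ker M_n(\lambda)$. It preserves the values on $\partial F_n$, so it sends the Neumann-Dirichlet eigenfunctions onto $K_n(\lambda)$. $\Box$

**Remark 3.1:** In the continuous case $H_n^\pm$ is a copy of $\gamma^{-n}H_0^\pm$, with $\gamma=(\alpha_1\beta_1)^{-1}>1$. Hence convergence on $U$ implies convergence on all of $\mathbb R$. Both limits satisfy $\mu(\gamma E)=N\mu(E)$ for Borel sets $E$, so they are determined by their restrictions to $U$.

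## 4. Atoms of the density of states

Conjecture 4.1 of [S1] asserts that $\mu-\mu^{ND}$ has no atom, and it is related there to a question on Lelong numbers of the Green current. For operators equivariant under an amenable group, the analogous statement is a theorem of Lenz and Veselić [LV]. The dimension count at the end of our proof is the same as theirs. The rest follows from (3.4).

**Proposition 4.1.** *In both the lattice and the continuous case, for every real $\lambda_0\in U$ and every $n$,*

$$0\le\mu(\{\lambda_0\})-N^{-n}\nu_n^{ND}(\{\lambda_0\})\le N^{-n}\Big(k+\frac q{N-1}\Big).$$

*Consequently, $\mu-\mu^{ND}$ has no atom.*

Proof: The first inequality holds because $N^{-n}\nu_n^{ND}\le\mu^{ND}\le\mu$. For the second, iterate (3.4) from level $n$ onwards. On $U\setminus\mathbb R$ this gives

$$G\circ\phi\ \ge\ N^{-n}\log|p_n^-|-q\sum_{j>n}N^{-j}\ell_j\ =\ N^{-n}\Big(\log|p_n^-|-\frac q{N-1}\,\ell_0\Big)-\text{const},$$

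where the constant does not depend on $\lambda$.

Take means over the circle $|\lambda-\lambda_0|=r$ and let $r\to0$. The function $G\circ\phi$ is subharmonic, as a decreasing limit of subharmonic functions. By Jensen's formula its mean is $(\mu(\{\lambda_0\})+o(1))\log r$. The mean of $\ell_0$ is $-\log r+O(1)$. By Lemma 2.2 with $P=0$, the mean of $\log|p_n^-|$ is $\dim\ker\mathring M_n(\lambda_0)\cdot\log r+O(1)$. Dividing by $\log r<0$, we obtain

$$\mu(\{\lambda_0\})\le N^{-n}\Big(\dim\ker\mathring M_n(\lambda_0)+\frac q{N-1}\Big).$$

Finally, extend the elements of $\ker\mathring M_n(\lambda_0)$ by zero on $\partial F_n$. Among them, $K_n(\lambda_0)$ is cut out by the $k$ linear conditions $(M_n(\lambda_0)f)|_{\partial F_n}=0$. Hence

$$\dim\ker\mathring M_n(\lambda_0)\le\nu_n^{ND}(\{\lambda_0\})+k ,$$

which proves the second inequality. Letting $n\to\infty$ gives $\mu(\{\lambda_0\})=\mu^{ND}(\{\lambda_0\})$. In the continuous case, Remark 3.1 extends this equality to all real $\lambda_0$. $\Box$
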